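\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\F}{\boldsymbol{F}_{q}}
\newcommand{\FN}{\boldsymbol{F}_{q}^{N}}
\newcommand{\LL}{\mathcal{L}^{-}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{A short proof of the higher level Leclerc--Thibon product theorem in $q$-deformed Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iijima extended the Leclerc--Thibon product theorem to Uglov's canonical bases of higher level Fock spaces with a dominant multi charge. The hard step is to show that certain modified bosons commute with the bar involution. We deduce this in a few lines from the fact that the level one Fock space is generated by its vacuum vector. The result is a short proof of Iijima's theorem under its original hypothesis, the level one case included.
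\end{abstract}

\section{Introduction}

Fix integers $n\ge2$ and $\ell\ge1$, and let $\Pi$ be the set of partitions. To a multi charge $\bs=(s_1,\dots,s_\ell)\in\Z^\ell$, Jimbo, Misra, Miwa and Okado \cite{JMMO} attached a $U_q(\widehat{\mathfrak{sl}}_n)$-module $\F[\bs]$ with basis $\{|\bl;\bs\rangle\mid\bl\in\Pi^\ell\}$, the $q$-deformed Fock space of level $\ell$. Its realization by $q$-wedges provides it with bosons $B_{-m}$, a bar involution and a canonical basis $\{G^-(\bl;\bs)\}$ \cite{U}.

Call a partition \emph{$n$-restricted} if the differences of its consecutive parts are less than $n$. Any $\lambda\in\Pi$ has a unique expression $\lambda=\widetilde\lambda+n\check\lambda$ with $\widetilde\lambda,\check\lambda\in\Pi$ and $\widetilde\lambda$ $n$-restricted. Let $S_\nu$ be the operator obtained from the Schur function of shape $\nu$ by replacing each power sum $p_m$ with $B_{-m}$.

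\begin{thmA}[Leclerc--Thibon {\cite[Theorem 6.9]{LT}}]
In level one, $G^-(\lambda)=S_{\check\lambda}\,G^-(\widetilde\lambda)$ for every $\lambda\in\Pi$.
\end{thmA}

This is the counterpart in the Fock space of the Steinberg--Lusztig tensor product theorem \cite{L1}. Lanini and Ram \cite{LR} extended it to other Lie types, and Iijima extended it to higher levels as follows. Define $\widetilde{\bl}$ and $\check{\bl}$ componentwise, and let $S_{\check{\bl}}$ be the operator of Definition \ref{def:S}.

\begin{thmB}[Iijima {\cite[Theorem 4.12]{I2}}]
Let $\bl\in\Pi^\ell$ satisfy $s_i-s_{i+1}\ge|\bl|$ for $1\le i<\ell$. Then
\[
G^-(\bl;\bs)=S_{\check{\bl}}\,G^-(\widetilde{\bl};\bs).
\]
\end{thmB}

Our purpose is to simplify the proof of Theorem B. The difficulty is the bar invariance of the right hand side. In \cite[\S5]{I2} it is obtained by developing a notion of dominance for finite wedges and comparing their straightening expansions term by term, through several inductions.

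We argue differently. Write $\F[\bs]=\F[s_1]\otimes\F[\bs']$ with $\bs'=(s_2,\dots,s_\ell)$. In the relevant degrees the Chevalley generators $f_i$, the bosons and the bar involution satisfy
\begin{equation}\label{eq:three}
\begin{gathered}
f_i=f_i\otimes1+t_i\otimes f_i,\qquad
B_{-m}=B_{-m}\otimes1+q^m\,1\otimes B_{-m},\\
\overline{|\emptyset\rangle\otimes w}=|\emptyset\rangle\otimes\overline{w}.
\end{gathered}
\end{equation}
Suppose that an operator $X$ on $\F[\bs']$ commutes with the $f_i$, the bosons and the bar involution. Then $1\otimes X$ commutes with the $f_i$ and the bosons, and it commutes with the bar involution on $|\emptyset\rangle\otimes\F[\bs']$. This subspace generates the whole space under the $f_i$ and the bosons. Hence $1\otimes X$ commutes with the bar involution everywhere. Starting from a boson and iterating, we obtain all the bar invariance that is needed.

The formulas \eqref{eq:three} are essentially known. The first is immediate from the definitions, and the second comes from \cite[Proposition 5.3]{U}. The third was proved by Fayers \cite[Proposition 3.1]{F} for widely spaced charges; see also \cite{I1}. It is also a familiar idea to control the bar involution of a tensor product by a generating subspace of this kind. It underlies \cite[\S27.3]{L2}, and it was used for Fock spaces by Fayers \cite{F} and by Stroppel and Webster \cite{SW}. What we add is its application to $1\otimes X$ (Lemma \ref{lem:lift}), which replaces the wedge computations of \cite[\S\S5.2--5.4]{I2}. The reduction of Theorem B to a commutation statement, and the identity \eqref{eq:second}, are Iijima's.

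We take for granted only the basic properties of $\F[\bs]$ stated in Section 2 and the level one decomposition of Kashiwara, Miwa and Stern \cite{KMS}. In particular we prove \eqref{eq:three} in the exact range required, as well as the level one congruence that \cite{I2} quotes from \cite{LT}. Theorem A is not assumed.

Section 2 fixes our conventions on Fock spaces, and Section 3 treats level one. Section 4 derives Theorem B from Proposition \ref{prop:key}, whose proof occupies Section 5.

\subsection*{Notations}

Vector spaces and tensor products are over $\Q(q)$. Partitions are padded with zeros, and $\emptyset$ is the empty partition. The total number of nodes of $\bl=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ is $|\bl|$. We write $p_m$ for the power sums and $\mathsf{s}_\nu$ for the Schur functions. The letter $m$ always denotes a positive integer.

\section{The $q$-deformed Fock spaces of higher levels}

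\subsection{$q$-wedges and straightening rules}

Write an integer $k$ as
\[
k=c+n(d-1)+n\ell(h-1),\qquad 1\le c\le n,\quad 1\le d\le\ell,\quad h\in\Z,
\]
and put $a=c+n(h-1)$. We say that the symbol $u_k=u_a^{(d)}$ has \emph{index} $k$, \emph{residue} $c$, \emph{sector} $d$, \emph{row} $h$ and \emph{label} $a$. The order of the indices is the lexicographic order of the triples $(h,d,c)$.

A wedge $u_{k_1}\wedge\dots\wedge u_{k_r}$ is \emph{ordered} if $k_1>\dots>k_r$. The ordered wedges form a basis of the space of wedges of length $r$. Any wedge is expanded in this basis by applying the straightening rules \cite[Proposition 3.16]{U} to adjacent factors. These rules say that $u_k\wedge u_k=0$ and that, for $k_1<k_2$,
\begin{equation}\label{eq:rule}
u_{k_1}\wedge u_{k_2}=\alpha_0\,u_{k_2}\wedge u_{k_1}
+\sum_{0<2g<k_2-k_1}\alpha_g\,u_{k_2-g}\wedge u_{k_1+g}.
\end{equation}
We need only the following information about them. Let $\gamma,\delta\in[0,n\ell)$ be the remainders of $c_2-c_1$ and $n(d_2-d_1)$ modulo $n\ell$. The shifts that occur have the form
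\[
g=\gamma'+\delta'+n\ell j,\qquad\gamma'\in\{0,\gamma\},\quad\delta'\in\{0,\delta\},\quad j\ge0,
\]
and $\alpha_g$ depends only on $j$ and on which of $\gamma,\gamma',\delta,\delta'$ vanish. If $d_1\ne d_2$, then $\alpha_0=q$ for $c_1=c_2$ and $\alpha_0=1$ for $c_1\ne c_2$. We call the terms with $g>0$ \emph{correction terms}. Their indices lie strictly between $k_1$ and $k_2$.

\begin{lemma}\label{lem:rule}
\begin{enumerate}
\item[\rm(i)] Straightening preserves the number of factors in each sector and the sum of the rows.
\item[\rm(ii)] It does not lower the least index, and it raises neither the greatest index nor the greatest label.
\item[\rm(iii)] In terms of labels, wedges in sector $1$ obey the rules of level one, and wedges in sectors $2,\dots,\ell$ obey the rules of level $\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $(k_2,k_1)$ to $(k_2-\gamma,k_1+\gamma)$ exchanges the two residues. It changes the rows by $(-1,+1)$ if $c_2<c_1$, and fixes them otherwise. The shift by $\delta$ does the same with sectors in place of residues, and the shift by $n\ell$ just changes the rows by $(-1,+1)$. This gives (i). It also gives (iii), since it involves the sectors only through their relative order.

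In (ii) only the statement on labels needs proof. None of the three shifts raises the label of the first entry. If $h_1<h_2$, then the smaller index $k_1+g$ has row at most $(h_1+h_2)/2<h_2$, so its label is less than that of $k_2$. If $h_1=h_2$, both indices stay in that row, and the labels are merely permuted.
\end{proof}

\subsection{The Fock space and the operators $f_i$}

Let $|\bl;\bs\rangle$ be the ordered semi-infinite wedge whose labels in sector $d$ are $\lambda^{(d)}_i+s_d-i+1$ $(i\ge1)$. These vectors form the standard basis of $\F[\bs]$, which we grade by $\deg|\bl;\bs\rangle=|\bl|$. Their $\Q[q^{-1}]$-span is denoted by $\LL$.

A node $(x,y)$ in the $d$-th component has \emph{content} $s_d+y-x$, and is an \emph{$i$-node} if its content is $i$ modulo $n$. Addable and removable nodes are ordered by content, and by $d$ in case of equal contents. Let $N_i(\bl)$ be the number of addable $i$-nodes of $\bl$ minus the number of removable ones. Let $N_i(\bl,A)$ be the same difference, counting only nodes greater than $A$. Then \cite[Theorem 2.1]{U}
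\begin{equation}\label{eq:f}
f_i|\bl;\bs\rangle=\sum_Aq^{N_i(\bl,A)}|\bl\cup A;\bs\rangle,\qquad
t_i|\bl;\bs\rangle=q^{N_i(\bl)}|\bl;\bs\rangle,
\end{equation}
where $0\le i<n$ and $A$ runs over the addable $i$-nodes of $\bl$.

\subsection{Bosons and the bar involution}

Let $u$ be a finite wedge, ordered or not. Then $B_{-m}u$ is the sum of the wedges obtained by adding $nm$ to the label of one factor of $u$. The bar involution is semilinear with respect to $q\mapsto q^{-1}$ and satisfies
\begin{equation}\label{eq:bar}
\overline{u}=\pm q^{e}\,\overleftarrow{u},
\end{equation}
where $\overleftarrow{u}$ is $u$ read backwards, and $\pm q^e$ depends only on the residues and sectors of the factors \cite[Proposition 3.23]{U}. To apply $B_{-m}$ or the bar involution to $|\bl;\bs\rangle$, one applies it to the first $r$ factors, for any sufficiently large $r$.

The following facts hold for every multi charge.

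\begin{proposition}[{\cite[\S4]{U}}; see also {\cite[\S2]{Y}}]\label{prop:uglov}
\begin{enumerate}
\item[\rm(i)] The operator $B_{-m}$ on $\F[\bs]$ has degree $nm$. The $B_{-m}$ commute with each other and with the $f_i$.
\item[\rm(ii)] The bar involution of $\F[\bs]$ preserves degrees, is unitriangular in the standard basis, and commutes with the $f_i$ and the $B_{-m}$.
\item[\rm(iii)] There is a unique bar invariant vector $G^-(\bl;\bs)$ in $|\bl;\bs\rangle+q^{-1}\LL$. It is homogeneous of degree $|\bl|$.
\end{enumerate}
\end{proposition}

\section{The Fock space of level one}

In this section $\ell=1$, the charge is $s$, and we abbreviate $|\lambda;s\rangle$ to $|\lambda\rangle$. Our $q$ is the $q^{-1}$ of \cite{KMS}. By \cite[\S2.1]{KMS}, $\F[s]$ is the tensor product of an irreducible highest weight module of $U'_q(\widehat{\mathfrak{sl}}_n)$ with $\Q(q)[B_{-1},B_{-2},\dots]$. We use this in the following form.

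\begin{proposition}[\cite{KMS}]\label{prop:kms}
The vector $|\emptyset\rangle$ generates $\F[s]$ under the operators $f_i$ and $B_{-m}$.
\end{proposition}

The next lemma is due to Leclerc and Thibon \cite[proof of Theorem 6.9]{LT}. We include a proof for completeness; see also \cite{LR}.

\begin{lemma}\label{lem:one}
The $B_{-m}$ preserve $\LL$. If $\rho,\nu\in\Pi$ and $\rho$ is $n$-restricted, then
$S_\nu|\rho\rangle\equiv|\rho+n\nu\rangle \bmod q^{-1}\LL$.
\end{lemma}

\begin{proof}
By \cite[\S1.3]{KMS}, the coefficients in \eqref{eq:rule} lie in $\Z[q^{-1}]$ when $\ell=1$, and for all $a,b\in\Z$ we have
\begin{equation}\label{eq:kms}
u_a\wedge u_b+u_{b-\gamma}\wedge u_{a+\gamma}
=-q^{-1}(u_b\wedge u_a+u_{a+\gamma}\wedge u_{b-\gamma}),
\end{equation}
where $\gamma\in[0,n)$ is the remainder of $b-a$ modulo $n$. So every wedge lies in the $\Q[q^{-1}]$-span of the ordered ones, which proves the first claim.

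Take $r$ large, and put $k_i=\rho_i+s-i+1$ and $\theta=(r-1,\dots,1,0)$. Define a $\Q$-linear map $\varphi$ on $\Q[z_1^{\pm1},\dots,z_r^{\pm1}]$ by
\[
\varphi(z^{\beta+\theta})=u_{k_1+n\beta_1}\wedge\dots\wedge u_{k_r+n\beta_r}\ \bmod q^{-1}\qquad(\beta\in\Z^r).
\]
Since $1\le k_i-k_{i+1}\le n$, the factors in positions $i$ and $i+1$ have $\gamma=n-k_i+k_{i+1}$. By \eqref{eq:kms}, replacing $(\beta_i,\beta_{i+1})$ with $(\beta_{i+1}-1,\beta_i+1)$ changes the sign of this class. In other words, $\varphi$ is alternating in $z_1,\dots,z_r$.

Under $\varphi$, the operator $B_{-m}$ corresponds to multiplication by $p_m(z)$, and hence $S_\nu$ to multiplication by $\mathsf{s}_\nu(z)$. By the bialternant formula, $\mathsf{s}_\nu(z)z^\theta$ and $z^{\nu+\theta}$ have the same antisymmetrization. Therefore $\varphi(\mathsf{s}_\nu(z)z^\theta)=\varphi(z^{\nu+\theta})$, which is the second claim.
\end{proof}

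\section{The product theorem of higher levels}

\subsection{Modified bosons}

Identify $\F[\bs]$ with $\F[s_1]\otimes\dots\otimes\F[s_\ell]$ as a vector space, by means of the standard bases. Let $B'_{-m}[j]$ be the level one operator $B_{-m}$ acting on the $j$-th factor, and put $B'_{-m}[\ell+1]=0$. These operators commute with each other.

\begin{definition}[\cite{I2}]\label{def:S}
For $1\le j\le\ell$, put
\[
B_{-m}[j]=B'_{-m}[j]-q^{-m}B'_{-m}[j+1].
\]
Let $S_\nu[j]$ be the image of $\mathsf{s}_\nu\in\Q[p_1,p_2,\dots]$ under $p_m\mapsto B_{-m}[j]$. For $\bnu\in\Pi^\ell$, put $S_{\bnu}=S_{\nu^{(1)}}[1]\cdots S_{\nu^{(\ell)}}[\ell]$.
\end{definition}

For an integer $N\ge0$, let $\FN[\bs]$ be the quotient of $\F[\bs]$ by its part of degree greater than $N$. The bar involution and all the operators above act on $\FN[\bs]$, since none of them lowers degrees. We consider the condition
\begin{equation}\label{eq:dom}
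s_i-s_{i+1}\ge N\qquad(1\le i<\ell).
\end{equation}
The following is a restatement of \cite[Proposition 4.6(i)]{I2}. We give a new proof in Section 5.

\begin{proposition}\label{prop:key}
Under \eqref{eq:dom}, every $B_{-m}[j]$ commutes with the bar involution on $\FN[\bs]$.
\end{proposition}

\subsection{The product theorem}

Theorem B is the case $\bmu=\widetilde{\bl}$, $\bnu=\check{\bl}$ of the next statement, which also contains \cite[Theorem 4.9]{I2}.

\begin{theorem}\label{thm:main}
Let $\bmu,\bnu\in\Pi^\ell$, with $\mu^{(j)}$ $n$-restricted whenever $\nu^{(j)}\ne\emptyset$. If \eqref{eq:dom} holds for $N=|\bmu|+n|\bnu|$, then
\[
S_{\bnu}\,G^-(\bmu;\bs)=G^-(\bmu+n\bnu;\bs).
\]
\end{theorem}

\begin{proof}
The operator $S_{\bnu}$ is a polynomial in the $B_{-m}[j]$ with rational coefficients. By Proposition \ref{prop:key}, the left hand side is bar invariant in $\FN[\bs]$. Being homogeneous of degree $N$, it is bar invariant in $\F[\bs]$.

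By Lemma \ref{lem:one}, the operators $B'_{-m}[j]$ and $B_{-m}[j]$ preserve $\LL$ and agree on $\LL/q^{-1}\LL$. Hence, modulo $q^{-1}\LL$,
\[
S_{\bnu}\,G^-(\bmu;\bs)\equiv S_{\bnu}|\bmu;\bs\rangle
\equiv\bigotimes_{j=1}^{\ell}S_{\nu^{(j)}}|\mu^{(j)}\rangle
\equiv|\bmu+n\bnu;\bs\rangle,
\]
where the last step is Lemma \ref{lem:one} again. Proposition \ref{prop:uglov}(iii) completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}

For $\ell=1$ the proposition is part of Proposition \ref{prop:uglov}(ii). We therefore assume $\ell\ge2$ and \eqref{eq:dom}. We verify the formulas \eqref{eq:three} in \S\S5.1--5.2 and give the main argument in \S5.3.

\subsection{An exchange rule}

The following lemma is a variant of \cite[Lemma 5.19]{U}. We prove it by the counting argument used in \cite[\S3]{F}.

\begin{lemma}\label{lem:exchange}
Let $x=u_a^{(d)}$ have row $h$, where $a\ge1$ and $d\ge2$. Let $v$ be an ordered finite wedge in sector $1$ whose labels are positive and include $1,\dots,a$. Write $v=v_+\wedge v_-$, where $v_-$ consists of the factors of smaller index than $x$.
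\begin{enumerate}
\item[\rm(i)] We have $v_-\wedge x=q^h\,x\wedge v_-$.
\item[\rm(ii)] If the labels of $v$ are consecutive, then $x\wedge v$ is a power of $q$ times $v\wedge x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Move $x$ to the left one step at a time by \eqref{eq:rule}. Exactly $h$ factors of $v_-$ have the residue of $x$, so the coefficients $\alpha_0$ multiply to $q^h$. It remains to discard the correction terms of each step $u_b^{(1)}\wedge x$.

If $b>a$, the two factors lie in the same row. Their indices differ by $n(d-1)-(b-a)$, which is less than both $\gamma=n\ell-(b-a)$ and $\delta=n(d-1)$. So there are no correction terms.

If $b\le a$, a correction term $y$ occurs inside the subwedge $u_a^{(1)}\wedge\dots\wedge u_{b+1}^{(1)}\wedge y$. This subwedge has $a-b+1$ factors in sector $1$, its labels are at most $a$, and its indices exceed that of $u_b^{(1)}$. By Lemma \ref{lem:rule}, an ordered wedge in its expansion would have $a-b+1$ distinct factors among $u_a^{(1)},\dots,u_{b+1}^{(1)}$. This is impossible, so the subwedge is zero.

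(ii) By (i) it suffices to move $x$ to the right through $v_+$, whose labels are those greater than $nh$. A correction term $y$ of $x\wedge u_b^{(1)}$ occurs inside $y\wedge u_{b-1}^{(1)}\wedge\dots\wedge u_{nh+1}^{(1)}$. This subwedge has $b-nh$ factors in sector $1$, and its indices lie strictly between those of $x$ and $u_b^{(1)}$. That range contains only $b-nh-1$ indices of sector $1$, so the subwedge is again zero.
\end{proof}

\subsection{Splitting off the first component}

Put $\bs'=(s_2,\dots,s_\ell)$ and $\bl'=(\lambda^{(2)},\dots,\lambda^{(\ell)})$, and identify $\F[\bs]$ with $\F[s_1]\otimes\F[\bs']$.

\begin{lemma}\label{lem:split}
The following identities hold in $\FN[\bs]$.
\begin{enumerate}
\item[\rm(a)] $f_i=f_i\otimes1+t_i\otimes f_i$.
\item[\rm(b)] $B_{-m}=B_{-m}\otimes1+q^m\,1\otimes B_{-m}$.
\item[\rm(c)] $\overline{|\emptyset\rangle\otimes w}=|\emptyset\rangle\otimes\overline{w}$ for all $w\in\FN[\bs']$.
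\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to consider $|\bl;\bs\rangle$ with $|\bl|<N$. The addable and removable nodes of $\lambda^{(1)}$ have content at least $s_1-|\lambda^{(1)}|$. Those of the other components have content at most $s_2+|\bl'|$, which is smaller. Now apply \eqref{eq:f}.

For (b) and (c) we pass to finite wedges. Adding the same multiple of $n$ to all labels respects the straightening rules, the bosons and the bar involution. So we may assume that $s_\ell$ is as large as we please. Then, in degrees at most $N$, all factors with non-positive label are present, and the bosons and the bar involution are computed on the factors with positive label. This applies to each of $\F[\bs]$, $\F[s_1]$ and $\F[\bs']$.

Let $|\bl|\le N$, and let $u_{\bl}$ be the part of $|\bl;\bs\rangle$ with positive labels. Let $v$ and $w$ be the ordered wedges formed by its factors in sector $1$ and in the other sectors, respectively. They represent $|\lambda^{(1)};s_1\rangle$ and $|\bl';\bs'\rangle$. The labels of $v$ include $1,\dots,s_1-|\lambda^{(1)}|$, and those of $w$ are at most $s_2+|\bl'|\le s_1-|\lambda^{(1)}|$. We may therefore order $v\wedge w$ by moving the factors of $w$ into place with Lemma \ref{lem:exchange}(i), the greatest first. This gives
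\begin{equation}\label{eq:sort}
v\wedge w=q^{h(w)}u_{\bl},
\end{equation}
where $h(w)$ is the sum of the rows of the factors of $w$.

(b) We may assume $|\bl|+nm\le N$. By \eqref{eq:sort},
\[
B_{-m}u_{\bl}=q^{-h(w)}\bigl((B_{-m}v)\wedge w+v\wedge(B_{-m}w)\bigr).
\]
By Lemma \ref{lem:rule}(iii), straightening $B_{-m}v$ and $B_{-m}w$ computes the bosons of levels $1$ and $\ell-1$. Every ordered wedge in $B_{-m}w$ has row sum $h(w)+m$. Applying \eqref{eq:sort} to each term gives (b).

(c) Let $\lambda^{(1)}=\emptyset$, so that $v$ has labels $s_1,\dots,2,1$. By Lemma \ref{lem:rule}, the only ordered wedge that can occur in $\overleftarrow{v}$ is $v$. Write $\doteq$ for ``is a scalar multiple of''. Then \eqref{eq:sort}, \eqref{eq:bar} and Lemma \ref{lem:exchange}(ii) give
\[
\overline{u_{\bl}}\doteq\overleftarrow{w}\wedge\overleftarrow{v}
\doteq\overleftarrow{w}\wedge v
\doteq v\wedge\overleftarrow{w}
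\doteq v\wedge\overline{w},
\]
where $\overline{w}$ is taken in level $\ell-1$, as Lemma \ref{lem:rule}(iii) permits. All ordered wedges in $\overline{w}$ have the same row sum. Hence \eqref{eq:sort} shows that
\[
\overline{|\emptyset\rangle\otimes|\bl';\bs'\rangle}\doteq|\emptyset\rangle\otimes\overline{|\bl';\bs'\rangle}.
\]
The scalar is $1$, because both bar involutions are unitriangular.
\end{proof}

\subsection{Commutation with the bar involution}

Call a linear operator on $\FN[\bs]$ or $\FN[\bs']$ \emph{admissible} if it is homogeneous of non-negative degree and commutes with all $f_i$, all $B_{-m}$ and the bar involution. By Proposition \ref{prop:uglov}, the bosons $B_{-m}$ are admissible in every level.

\begin{lemma}\label{lem:lift}
If $X$ is admissible on $\FN[\bs']$, then $Y=1\otimes X$ is admissible on $\FN[\bs]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}(a) and (b), $Y$ commutes with the $f_i$ and the $B_{-m}$. So does the bar involution. Hence the $\Q(q)$-subspace
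\[
K=\{u\in\FN[\bs]\mid\overline{Yu}=Y\overline{u}\}
\]
is stable under the $f_i$ and the $B_{-m}$. We show that $K$ contains $v\otimes\FN[\bs']$ for every homogeneous $v\in\F[s_1]$, by induction on the degree. In degree zero this follows from Lemma \ref{lem:split}(c), since $X$ commutes with the bar involution. By Proposition \ref{prop:kms}, a vector of positive degree is a linear combination of vectors $f_iv$ and $B_{-m}v$ with $v$ of smaller degree. For these, and for any $w\in\FN[\bs']$,
\begin{align*}
f_iv\otimes w&=f_i(v\otimes w)-t_iv\otimes f_iw\in K,\\
B_{-m}v\otimes w&=B_{-m}(v\otimes w)-q^m\,v\otimes B_{-m}w\in K.
\end{align*}
Thus $K=\FN[\bs]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $m$. For $1\le j\le\ell$, let $C_j$ act on $\FN[\bs]$ as the identity on the first $j-1$ components and as the boson $B_{-m}$ of $\F[s_j,\dots,s_\ell]$ on the others. Put $C_{\ell+1}=C_{\ell+2}=0$. Every tail of $\bs$ satisfies \eqref{eq:dom}, so $j-1$ applications of Lemma \ref{lem:lift} show that $C_j$ is admissible.

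Lemma \ref{lem:split}(b), applied to the tails of $\bs$, gives $B'_{-m}[j]=C_j-q^mC_{j+1}$; for $j\ge\ell$ this is trivial. Therefore
\begin{equation}\label{eq:second}
B_{-m}[j]=C_j-(q^m+q^{-m})\,C_{j+1}+C_{j+2}.
\end{equation}
The coefficients are invariant under $q\mapsto q^{-1}$, so $B_{-m}[j]$ commutes with the bar involution.
\end{proof}

\begin{thebibliography}{JMMO}

\bibitem[F]{F} M.~Fayers, \emph{An LLT-type algorithm for computing higher-level canonical bases}, J. Pure Appl. Algebra \textbf{214} (2010), 2186--2198; arXiv:0908.1749.

\bibitem[I1]{I1} K.~Iijima, \emph{A comparison of $q$-decomposition numbers in the $q$-deformed Fock spaces of higher levels}, arXiv:1102.1780.

\bibitem[I2]{I2} K.~Iijima, \emph{On a higher level extension of Leclerc-Thibon product theorem in $q$-deformed Fock spaces}, arXiv:1207.6161.

\bibitem[JMMO]{JMMO} M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado, \emph{Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$}, Comm. Math. Phys. \textbf{136} (1991), 543--566.

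\bibitem[KMS]{KMS} M.~Kashiwara, T.~Miwa and E.~Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. (N.S.) \textbf{1} (1995), 787--805; arXiv:q-alg/9508006.

\bibitem[LR]{LR} M.~Lanini and A.~Ram, \emph{The Steinberg-Lusztig tensor product theorem, Casselman-Shalika and LLT polynomials}, arXiv:1804.03710.

\bibitem[LT]{LT} B.~Leclerc and J.-Y.~Thibon, \emph{Littlewood-Richardson coefficients and Kazhdan-Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000), 155--220.

\bibitem[L1]{L1} G.~Lusztig, \emph{Modular representations and quantum groups}, Contemp. Math. \textbf{82} (1989), 59--77.

\bibitem[L2]{L2} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[SW]{SW} C.~Stroppel and B.~Webster, \emph{Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

\bibitem[U]{U} D.~Uglov, \emph{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan-Lusztig polynomials}, in Physical Combinatorics, Progr. Math. \textbf{191}, Birkh\"auser, 2000, 249--299; arXiv:math/9905196.

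\bibitem[Y]{Y} X.~Yvonne, \emph{An algorithm for computing the canonical bases of higher-level $q$-deformed Fock spaces}, arXiv:math/0609405.

\end{thebibliography}

\end{document}
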